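\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\jk}{\langle k\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Prandtl-Batchelor flows via the vorticity equation]
{Prandtl-Batchelor flows on a disk\\ via the vorticity equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fei, Gao, Lin and Tao proved that a nearly uniform rotation of the wall of a
disk drives a steady Navier-Stokes flow which, at viscosity $\e^2$, is within
$O(\e)$ in $L^\infty$ of a rigid rotation plus a Prandtl layer. We give a short
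proof of their theorem that uses no higher order approximate solutions. The
Navier-Stokes and Prandtl equations are written as one family of scalar
equations for the rescaled vorticity, indexed by $\e\in[0,1]$, and the whole
family is solved by one contraction in a weighted $L^1$ space. The proof also
shows that the vorticity is exponentially close to a constant away from the
wall.
\end{abstract}

\maketitle

\section{Introduction}

Prandtl (1904) \cite{P} and Batchelor (1956) \cite{B} argued that a small
viscosity makes the vorticity of a steady plane flow uniform inside each eddy.
When the eddy fills a disk and is driven by the wall, the core rotates rigidly,
and the speed at its edge is the root mean square of the wall speed. This is
the Batchelor-Wood formula \cite{B,FL,W}; see also the asymptotic studies
\cite{K1,DM}.

On the mathematical side, Kim \cite{K2} solved the boundary layer equations on
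the disk for nearly constant wall speed, and Drivas, Iyer and Nguyen \cite{DIN}
treated other domains. Gui, Xie and Xu \cite{GXX} showed that smooth Euler
flows which are locally strong inviscid limits in a bounded domain have
constant vorticity, with no hypothesis on the streamlines. The existence of
Navier-Stokes solutions with the predicted core and boundary layer is due to
Fei, Gao, Lin and Tao \cite{FGLT}. The purpose of this paper is to give a
simpler proof of that result.

Let $\alpha>0$, let $f$ be a smooth $2\pi$-periodic function of mean zero, and
let $\eta>0$ be small. In the unit disk $B_1$ we study
\begin{equation}\label{ns}
\left\{
\begin{aligned}
&\bu^\e\cdot\nabla\bu^\e+\nabla p^\e-\e^2\Delta\bu^\e=0,
\qquad \nabla\cdot\bu^\e=0,\\
&\bu^\e|_{\p B_1}=(\alpha+\eta f(\theta))\,\mathbf e_\theta .
\end{aligned}
\right.
\end{equation}
We write $\bu^\e=u^\e\mathbf e_\theta+v^\e\mathbf e_r$ in polar coordinates
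$(\theta,r)\in\Omega:=[0,2\pi]\times(0,1]$, and denote the vorticity by
$w^\e=r^{-1}(\p_r(ru^\e)-\p_\theta v^\e)$. The Batchelor-Wood formula selects
the Euler flow $ar\,\mathbf e_\theta$ with
\begin{equation}\label{BW}
a=\Big(\alpha^2+\frac{\eta^2}{2\pi}\int_0^{2\pi}f^2d\theta\Big)^{1/2}.
\end{equation}
Its boundary layer is a $2\pi$-periodic solution, in $Y=(r-1)/\e\le0$, of
\begin{equation}\label{prandtl}
\left\{
\begin{aligned}
&(a+u_p)\p_\theta u_p+\big(v_p-v_p(\theta,0)\big)\p_Yu_p-\p_Y^2u_p=0,
\qquad \p_\theta u_p+\p_Yv_p=0,\\
&u_p(\theta,0)=\alpha+\eta f(\theta)-a,\qquad
\lim_{Y\to-\infty}(u_p,v_p)=(0,0).
\end{aligned}
\right.
\end{equation}
We call a solution of \eqref{prandtl} \emph{regular} if $u_p\in C^2$ and
$a+u_p$ lies between two positive constants. The profile
$(u_p^{(0)},v_p^{(1)})$ of \cite{FGLT} is regular in this sense.

Steady Prandtl expansions were justified over a moving plate by Guo and Nguyen
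\cite{GN} and over a rotating disk by Iyer \cite{I}; for a wall at rest see
\cite{GM,GI}. Following the scheme of \cite{GN}, the proof in \cite{FGLT} adds
four Euler correctors and four linearized Prandtl correctors to reach a
residual of size $\e^5$. It then controls the remainder by energy, positivity
and Stokes estimates, which lose powers of $\e$. Matched expansions have also
been used for annuli \cite{FGLT2,PZZ}, for a disk with a point vortex
\cite{CFLZ}, for the exterior of a disk \cite{PZ}, and for a channel whose
walls move in opposite directions \cite{JT}. We know of no earlier proof for
\eqref{ns} that avoids them.

The following statement contains Theorem 1.1 of \cite{FGLT}.

\begin{theorem}\label{main}
There are $\eta_0,C>0$, depending only on $\alpha$ and $f$, with the following
properties. If $0<\eta<\eta_0$, then \eqref{prandtl} has exactly one regular
solution $(u_p,v_p)$. If also $0<\e\le1$, then \eqref{ns} has a smooth solution
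such that
\begin{equation}\label{main1}
\Big\|u^\e(\theta,r)-ar-u_p\Big(\theta,\frac{r-1}{\e}\Big)\Big\|_{L^\infty(\Omega)}
+\|v^\e\|_{L^\infty(\Omega)}\le C\eta\e .
\end{equation}
Moreover, with $\delta=\sqrt\alpha/32$ and some constant $a_\e$,
\begin{equation}\label{main2}
|a_\e-a|\le C\eta\e,\qquad
|w^\e(\theta,r)-2a_\e|\le\frac{C\eta}{\e}\,e^{-\delta(1-r)/\e}
\quad\text{in }\Omega .
\end{equation}
In particular $\|w^\e-2a\|_{L^\infty(B_r)}\to0$ as $\e\to0$, for every $r<1$.
\end{theorem}

\begin{remark}
The constants depend on $f$ only through an upper bound for $\sum_kk^2|f_k|$,
where $f_k$ are the Fourier coefficients of $f$. This sum is controlled by the
$C^3$ norm.
\end{remark}

The proof has three steps.

{\bf Step 1: Choice of the unknown.} We write $w^\e=2a_\e+\e^{-1}\omega$, where
$\omega$ vanishes at the center. The Euler correctors of \cite{FGLT} have
constant vorticity, so they do not appear in $\omega$, and we can look for
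$\omega$ among functions that decay exponentially in $|Y|$. The equation for
$\omega$ still makes sense at $\e=0$, where it is the $Y$-derivative of the
Prandtl equation.

{\bf Step 2: Estimates without loss in $\e$.} We linearize only at the rigid
rotation, so the Fourier modes in $\theta$ decouple. The zero mode is
integrated outward from the center, and this determines $a_\e$. For every other
mode the operator splits into two first order factors, which are inverted in
$L^1$. The inverse gains one derivative in $\theta$ and one in $Y$, uniformly
in $\e$, and this is what the nonlinear term requires. A contraction then gives
the Navier-Stokes solution for $\e>0$ and the Prandtl solution for $\e=0$.

{\bf Step 3: Comparison.} The Prandtl vorticity multiplied by $r^2$ satisfies
the equation with parameter $\e$ up to $O(\e)$. The estimates of Step 2 turn
this into \eqref{main1} and \eqref{main2}.

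Several of the tools are borrowed. Replacing the wall condition by integral
conditions on the vorticity goes back to Quartapelle and Valz-Gris \cite{QV}.
In the unsteady inviscid limit, the vorticity formulation was used by Maekawa
\cite{M}, and $L^1$ norms of tangential Fourier modes by Nguyen and Nguyen
\cite{NN}. Fourier modes and a fixed point argument were used for steady flows
outside a rotating disk by Hillairet and Wittwer \cite{HW} and by Gallagher,
Higaki and Maekawa \cite{GHM}. The results we quote without proof are
classical: three facts on Bessel functions, Kato's inequality, and elliptic
regularity at fixed viscosity.

Section 2 sets up the vorticity equation and estimates its nonlinear term.
Section 3 contains the linear estimate. The solutions are constructed in Section
4 and compared in Section 5. The Appendix proves a lemma on Bessel functions.

\section{Vorticity formulation}

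\subsection{Function spaces}

Throughout, $0\le\e\le1$. The variables $Y,Z$ range over $(Y_*,0]$, and
\[
Y_*=-1/\e,\qquad r=1+\e Y,\qquad s=1+\e Z .
\]
For $\e=0$ this means $Y_*=-\infty$ and $r=s=1$. We expand
$g(\theta,Y)=\sum_{k\in\mathbb Z}g_k(Y)e^{ik\theta}$ and write $n=|k|$,
$\jk=1+|k|$. The pair $(m,\sigma)$ is always either $(0,\delta)$ or
$(1,2\delta)$, and $\eta\le1$. Constants $C$ depend only on $\alpha$ and $f$.
Put
\[
\|g_k\|_\sigma=\int_{Y_*}^0e^{\sigma|Y|}|g_k(Y)|\,dY,\qquad
\|g\|_{m,\sigma}=\sum_k\jk^m\|g_k\|_\sigma .
\]
Since $\langle k+l\rangle\le\jk\langle l\rangle$, products satisfy
\begin{equation}\label{product}
\|cg\|_{m,\sigma}\le\Big(\sum_k\jk^m\sup_Y|c_k|\Big)\|g\|_{m,\sigma}.
\end{equation}
The monotonicity of the weight and Fubini's theorem show that if
$|G(Y)|\le\int_{Y_*}^Y|g|\,dZ$ for all $Y$, then
\begin{equation}\label{hardy}
|G(Y)|\le e^{\sigma Y}\|g\|_\sigma,\qquad
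\|G\|_\sigma\le\sigma^{-1}\|g\|_\sigma .
\end{equation}

Let $X=X^\e_{m,\sigma}$ be the Banach space of real functions
$\omega(\theta,Y)$ whose coefficients $\omega_k$ are locally absolutely
continuous and tend to $0$ as $Y\to Y_*$, and for which
\[
\|\omega\|_X:=\|\p_Y\omega\|_{m,\sigma}
+\Big\|\Big(1+\frac\e r\Big)\p_\theta\omega\Big\|_{m,\sigma}<\infty .
\]
Applying \eqref{hardy} to $G=\omega_k$ gives
\begin{equation}\label{embed}
|\omega(\theta,Y)|\le e^{\sigma Y}\|\omega\|_X,\qquad
\|\omega\|_{m+1,\sigma}\le C\|\omega\|_X .
\end{equation}

\subsection{Recovery of the velocity}

Let $\omega\in X$ and $\e>0$. Solve $\Delta\psi=\e^{-1}\omega$ in $B_1$ with
$\psi|_{\p B_1}=0$, and set $U=\p_r\psi$, $\e V=-r^{-1}\p_\theta\psi$. For
$k\neq0$, the Green function of $\p_r^2+r^{-1}\p_r-n^2r^{-2}$ gives
\begin{equation}\label{green}
\psi_k=-\frac1{2n}\int_{Y_*}^0s\Big(\frac{r_-}{r_+}\Big)^n(1-r_+^{2n})\,
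\omega_k(Z)\,dZ,
\end{equation}
where $r_-=\min(r,s)$ and $r_+=\max(r,s)$. For $k=0$ we have
$rU_0=\int_{Y_*}^Ys\,\omega_0\,dZ$. Hence, for all $k$,
\begin{equation}\label{UV}
\begin{aligned}
U_k(Y)&=\frac12\int_{Y_*}^Y\Big(\frac sr\Big)^{n+1}(1+r^{2n})\,\omega_k\,dZ
-\frac12\int_Y^0\Big(\frac rs\Big)^{n-1}(1-s^{2n})\,\omega_k\,dZ,\\
rV_k(Y)&=ik\int_Y^0U_k\,dZ .
\end{aligned}
\end{equation}
For $\e=0$ we take \eqref{UV} as the definition of $(U,V)$. It then reads
$U=\int_{-\infty}^Y\omega\,dZ$, $V=\int_Y^0\p_\theta U\,dZ$. In both cases we
call $(U,V)$ the velocity of $\omega$. Its trace on the wall is given by the
moments
\begin{equation}\label{moment}
M^\e_k\omega:=\int_{Y_*}^0r^{n+1}\omega_k\,dY=U_k(0).
\end{equation}

\begin{lemma}\label{velocity}
For all $k$ and $Y$,
\[
\Big|U_k(Y)-\int_{Y_*}^Y\omega_k\,dZ\Big|\le C\e\jk\|\omega_k\|_\sigma,
\qquad |V_k(Y)|\le C|k|\,\|\omega_k\|_\sigma .
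\]
\end{lemma}

\begin{proof}
We use $1-s^j\le j\e|Z|$ for integers $j\ge0$, and
$\int|Z||\omega_k|\,dZ\le\sigma^{-1}\|\omega_k\|_\sigma$. For $s\le r$ the
kernel $\frac12(s/r)^{n+1}(1+r^{2n})$ lies in $[s^{2n+1},1]$, so it is within
$(2n+1)\e|Z|$ of $1$. For $s\ge r$ the kernel $\frac12(r/s)^{n-1}(1-s^{2n})$
lies in $[0,n\e|Z|]$. This proves the first bound.

For the second, it suffices to show $|V_k|\le n\int|Z||\omega_k|\,dZ$ for
$n\ge1$. If $\e=0$, this follows from \eqref{UV} and Fubini's theorem. If
$\e>0$, it follows from $\e|V_k|=n|\psi_k|/r$ and \eqref{green}, because
$\frac sr(r_-/r_+)^n\le1$ and $1-r_+^{2n}\le2n\e|Z|$.
\end{proof}

\subsection{The equation and its nonlinear term}

For $\e>0$ we seek a solution of \eqref{ns} of the form
\begin{equation}\label{ansatz}
u^\e=a_\e r+U,\qquad v^\e=\e V,\qquad a_\e:=\alpha-M^\e_0\omega .
\end{equation}
This field is divergence free and tangent to the wall. Its vorticity is
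$w^\e=2a_\e+\e^{-1}\omega$, and by \eqref{moment}
\[
u^\e|_{r=1}=\alpha+\sum_{k\ne0}(M^\e_k\omega)e^{ik\theta}.
\]
Thus the equation $\bu^\e\cdot\nabla w^\e=\e^2\Delta w^\e$ for $r>0$ and the
wall condition become
\begin{equation}\label{E}
L^\e\omega=N^\e(\omega,\omega),\qquad M^\e_k\omega=\eta f_k\quad(k\ne0),
\end{equation}
where, with $(U,V)$ the velocity of $\omega$,
\begin{align*}
L^\e\omega&=\alpha\p_\theta\omega-\p_Y^2\omega-\frac\e r\p_Y\omega
-\frac{\e^2}{r^2}\p_\theta^2\omega,\\
N^\e(\omega,\zeta)&=\Big(M^\e_0\omega-\frac Ur\Big)\p_\theta\zeta-V\p_Y\zeta .
\end{align*}
We consider \eqref{E}, in the sense of distributions, for all $\e\in[0,1]$.

\begin{lemma}\label{bilinear}
For $\omega,\zeta\in X$ we have
$\|N^\e(\omega,\zeta)\|_{m,\sigma}\le C\|\omega\|_X\|\zeta\|_X$.
\end{lemma}

\begin{proof}
Since $e^{\sigma Y}=(r+\e|Y|)e^{\sigma Y}\le r+\e/\sigma$, Lemma
\ref{velocity} and \eqref{hardy} give
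\[
\frac{|U_k|}{r+\e}+|V_k|\le C\jk\|\omega_k\|_\sigma .
\]
Also $|M^\e_0\omega|\le\|\omega_0\|_\sigma$. Now apply \eqref{product} and
\eqref{embed} to
\[
N^\e(\omega,\zeta)=\frac{rM^\e_0\omega-U}{r+\e}\,
\Big(1+\frac\e r\Big)\p_\theta\zeta-V\p_Y\zeta .\qedhere
\]
\end{proof}

\section{Linear estimate around the rigid rotation}

\subsection{The homogeneous solution}

Let $k\ne0$, and let $\lambda$ be the square root of $i\alpha k$ with positive
real part. On the $k$-th mode, $L^\e$ acts as
\[
L_k=\lambda^2+\frac{\e^2n^2}{r^2}-\p_Y^2-\frac\e r\p_Y .
\]
In terms of the modified Bessel functions $I_n,K_n$, one solution of
$L_k\phi=0$ is
\[
\phi(Y)=\frac{I_n(\lambda r/\e)}{I_n(\lambda/\e)}\quad(\e>0),\qquad
\phi(Y)=e^{\lambda Y}\quad(\e=0).
\]
A second solution, $K_n(\lambda r/\e)$ or $e^{-\lambda Y}$, is unbounded as
$Y\to Y_*$. The next lemma, proved in the Appendix, says that $\phi$ decays
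away from the wall at a rate comparable to
\[
\rho(Y):=\sqrt{\alpha n}+\frac{\e n}r\ \ge\ \rho_0:=\sqrt{\alpha n}+\e n .
\]

\begin{lemma}\label{bessel}
The function $\phi$ is well defined and has no zeros. With $q=\phi'/\phi$,
\[
\frac\rho8\le\re q\le|q|\le2\rho,\qquad
\Big|\int_{Y_*}^0r^{n+1}\phi\,dY\Big|\ge\frac1{6\rho_0}.
\]
\end{lemma}

\subsection{The linear problem and its solvability}

\begin{proposition}\label{linear}
Let $g$ be real and $b_{-k}=\overline{b_k}$, and assume that the right side of
\eqref{linest} is finite. Then there is a unique $\omega\in X$ with
$L^\e\omega=g$ and $M^\e_k\omega=b_k$ for all $k\neq0$. It satisfies
\begin{equation}\label{linest}
\|\omega\|_X\le C\Big(\|g\|_{m,\sigma}+\sum_{k\ne0}\jk^{m+1}|b_k|\Big).
\end{equation}
\end{proposition}

\begin{proof}
{\bf The zero mode.} The equation is $-(r\omega_0')'=rg_0$. We take
\[
\omega_0'(Y)=-\int_{Y_*}^Y\frac sr\,g_0\,dZ,\qquad
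\omega_0(Y)=\int_{Y_*}^Y\omega_0'\,dZ .
\]
By \eqref{hardy}, $\|\omega_0'\|_\sigma\le\sigma^{-1}\|g_0\|_\sigma$. The
homogeneous solutions are spanned by $1$ and $\log r$ (by $1$ and $Y$ if
$\e=0$). Only the trivial one tends to $0$ at $Y_*$, so $\omega_0$ is unique.

{\bf The nonzero modes.} A bounded homogeneous solution is a multiple of
$\phi$, whose moment is not zero. This gives uniqueness. For existence, note
that $L_k\phi=0$ means $q'+q^2+\e q/r=\lambda^2+\e^2n^2/r^2$, and therefore
\[
L_k=\Big(\p_Y+\frac\e r+q\Big)\big(q-\p_Y\big).
\]
Inverting the two factors in turn, we set
\[
h(Y)=\int_{Y_*}^Y\frac{s\,\phi(Z)}{r\,\phi(Y)}\,g_k(Z)\,dZ,\qquad
\xi(Y)=\int_Y^0\frac{\phi(Y)}{\phi(Z)}\,h(Z)\,dZ,
\]
and $\omega_k=\xi+\beta\phi$, where the constant $\beta$ is chosen to make
$\int r^{n+1}\omega_k\,dY=b_k$. Then $\omega_k'=q\omega_k-h$ and
$L_k\omega_k=g_k$.

By Lemma \ref{bessel},
$|\phi(Y_1)/\phi(Y_2)|\le\exp(-\frac18\int_{Y_1}^{Y_2}\rho)$ for $Y_1\le Y_2$.
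Since $\sigma\le\sqrt\alpha/16\le\rho/16$, it follows that for every $Z$
\[
\int_Z^0\rho(Y)\Big|\frac{\phi(Z)}{\phi(Y)}\Big|\,dY\le8,\qquad
\int_{Y_*}^Z\rho(Y)\,e^{\sigma(Z-Y)}\Big|\frac{\phi(Y)}{\phi(Z)}\Big|\,dY\le16 .
\]
In the integral defining $h$ we have $s\le r$ and $|Y|\le|Z|$. So Fubini's
theorem and $\phi(0)=1$ give
\[
\rho_0\|h\|_\sigma\le\|\rho h\|_\sigma\le8\|g_k\|_\sigma,\qquad
\|\rho\xi\|_\sigma\le16\|h\|_\sigma,\qquad \|\rho\phi\|_\sigma\le16 .
\]
The lower bound on the moment of $\phi$ gives
\[
|\beta|\le6\rho_0\big(|b_k|+\|\xi\|_\sigma\big)
\le6\rho_0|b_k|+6\|\rho\xi\|_\sigma .
\]
Together with $|\omega_k'|\le2\rho|\omega_k|+|h|$, these bounds yield
\begin{equation}\label{mode}
\|\omega_k'\|_\sigma+\|\rho\omega_k\|_\sigma
\le C\big(\rho_0^{-1}\|g_k\|_\sigma+\rho_0|b_k|\big).
\end{equation}
In particular $\omega_k$ has a limit at $Y_*$. The limit is $0$, because
$\rho$ is not integrable near $Y_*$.

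Finally, $\rho_0\le Cn$ implies $1\le Cn/\rho_0$ and
$n(1+\e/r)\le(n/\rho_0+1)\rho\le C(n/\rho_0)\rho$. Multiplying \eqref{mode} by
$n/\rho_0$ and using $\rho_0^2\ge\alpha n$, we obtain
\[
\|\omega_k'\|_\sigma+n\Big\|\Big(1+\frac\e r\Big)\omega_k\Big\|_\sigma
\le C\big(\|g_k\|_\sigma+n|b_k|\big).
\]
Summing with the weights $\jk^m$ proves \eqref{linest}. By uniqueness,
$\omega_{-k}=\overline{\omega_k}$, so $\omega$ is real.
\end{proof}

\section{Existence of solutions}

\subsection{Solvability of the vorticity equation}

\begin{proposition}\label{existence}
There is $\eta_0>0$ such that, for $0<\eta<\eta_0$ and $0\le\e\le1$, problem
\eqref{E} has a solution $\omega\in X$ with $\|\omega\|_X\le C\eta$.
\end{proposition}

\begin{proof}
Let $T\omega$ be the solution given by Proposition \ref{linear} for
$g=N^\e(\omega,\omega)$ and $b_k=\eta f_k$. By Lemma \ref{bilinear} there is
$C_0$, independent of $\e$ and $\eta$, such that
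\begin{align*}
\|T\omega\|_X&\le C_0\eta+C_0\|\omega\|_X^2,\\
\|T\omega-T\zeta\|_X&\le C_0(\|\omega\|_X+\|\zeta\|_X)\|\omega-\zeta\|_X .
\end{align*}
If $8C_0^2\eta\le1$, then $T$ is a contraction of the ball
$\|\omega\|_X\le2C_0\eta$.
\end{proof}

For $\e>0$ we use $(m,\sigma)=(0,\delta)$ and call the solution $\omega^\e$.
For $\e=0$ we use $(m,\sigma)=(1,2\delta)$ and call it $\omega^0$. Their
velocities are $(U^\e,V^\e)$ and $(U^0,V^0)$. Norms of $\omega^0$ are always
taken over the whole half-line. By \eqref{embed},
\begin{equation}\label{omega0}
\|\omega^0\|_{2,2\delta}+\|\p_Y\omega^0\|_{1,2\delta}\le C\eta .
\end{equation}

\subsection{The Navier-Stokes solution}

\begin{lemma}\label{NSsol}
For $\e>0$, the field \eqref{ansatz} with $\omega=\omega^\e$ is a smooth
solution of \eqref{ns}.
\end{lemma}

\begin{proof}
By \eqref{embed} the vorticity $w^\e$ is bounded. Hence $\psi\in W^{2,p}(B_1)$
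and $\bu^\e\in W^{1,p}(B_1)$ for all $p<\infty$. By \eqref{E}, the wall
condition holds and
\[
\int_{B_1}\big(\e^2\nabla w^\e\cdot\nabla\varphi
+\varphi\,\bu^\e\cdot\nabla w^\e\big)dx=0
\qquad\text{for }\varphi\in C_c^\infty(B_1\setminus\{0\}).
\]
The definition of $X$ gives $|x|^{-1}\nabla w^\e\in L^1(B_1)$. Cutting off a
function $\varphi\in C_c^\infty(B_1)$ at distance $\tau$ from the origin
changes the integral by $O(\int_{B_{2\tau}}|x|^{-1}|\nabla w^\e|\,dx)$, which
tends to $0$ with $\tau$. So the identity holds for all
$\varphi\in C_c^\infty(B_1)$.

This says that $\bu^\e\cdot\nabla\bu^\e-\e^2\Delta\bu^\e$ is curl free in
$B_1$, and hence is a gradient. Thus $\bu^\e$ is an $H^1$ weak solution of
\eqref{ns}. In a smooth bounded plane domain, such a solution with smooth
boundary data is smooth up to the boundary \cite[Chapter IX]{G}.
\end{proof}

\subsection{The Prandtl solution}

The derivation of \eqref{BW} below is the classical one \cite{B,W}. The
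uniqueness proof is the usual $L^1$ argument for the porous medium equation.

\begin{lemma}\label{Prsol}
For small $\eta$ we have $\alpha-M_0^0\omega^0=a$, and
\[
u_p=U^0,\qquad v_p=-\int_{-\infty}^Y\p_\theta U^0\,dZ
\]
is the unique regular solution of \eqref{prandtl}.
\end{lemma}

\begin{proof}
By \eqref{E} and Lemma \ref{bilinear},
$\|\p_Y^2\omega^0\|_{1,2\delta}\le C\eta$. Together with \eqref{omega0} and
\eqref{hardy}, this shows that $U^0\in C^2$ and that its derivatives of order
$0$, $1$ and $2$ are bounded by $C\eta e^{2\delta Y}$. Put
$a_0=\alpha-M^0_0\omega^0$ and $\bar u=a_0+U^0=\alpha+O(\eta)$. Since
$\p_Y\bar u=\omega^0$ and $\p_YV^0=-\p_\theta\bar u$, equation \eqref{E} gives
\[
\p_Y\big(\bar u\,\p_\theta\bar u+V^0\p_Y\bar u-\p_Y^2\bar u\big)
=\bar u\,\p_\theta\omega^0+V^0\p_Y\omega^0-\p_Y^2\omega^0=0 .
\]
The expression in parentheses tends to $0$ as $Y\to-\infty$. Therefore
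\begin{equation}\label{ubar}
\bar u\,\p_\theta\bar u+\Big(\int_Y^0\p_\theta\bar u\,dZ\Big)\p_Y\bar u
=\p_Y^2\bar u,\qquad \bar u(\theta,0)=\alpha+\eta f(\theta).
\end{equation}

Consider any periodic $C^2$ solution of \eqref{ubar} lying between two positive
constants. In the von Mises variable $\Psi=\int_0^Y\bar u\,dZ\in(-\infty,0]$,
the function $\mathcal U(\theta,\Psi)=\bar u(\theta,Y)$ satisfies
\[
2\p_\theta\mathcal U=\p_\Psi^2(\mathcal U^2).
\]
So $\int_0^{2\pi}\mathcal U^2d\theta$ is affine in $\Psi$ and bounded, hence
constant. For $\bar u=a_0+U^0$, its values at $-\infty$ and $0$ are
$2\pi a_0^2$ and $2\pi a^2$. Thus $a_0=a$, and \eqref{ubar} shows that
$(u_p,v_p)$ is a regular solution of \eqref{prandtl}.

Let $\mathcal U_1,\mathcal U_2$ come from two regular solutions. The function
$D=\mathcal U_1^2-\mathcal U_2^2$ has the sign of $\mathcal U_1-\mathcal U_2$.
By Kato's inequality, in the sense of distributions,
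\[
\p_\Psi^2|D|\ge(\sgn D)\,\p_\Psi^2D=2\p_\theta|\mathcal U_1-\mathcal U_2| .
\]
Hence $\int_0^{2\pi}|D|\,d\theta$ is convex and bounded on $(-\infty,0]$, so it
is nondecreasing. It vanishes at $\Psi=0$, and therefore $D=0$. Since
$Y=\int_0^\Psi\mathcal U^{-1}d\Psi'$, the two functions $u_p$ coincide, and
$u_p$ determines $v_p$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Lemmas \ref{NSsol} and \ref{Prsol}, it remains to prove \eqref{main1} and
\eqref{main2}. Fix $0<\e\le1$, let $X=X^\e_{0,\delta}$, and define
\[
\omega^a=r^2\omega^0\qquad\text{for }Y_*<Y\le0 .
\]
By \eqref{omega0}, $\omega^a\in X$ and $\|\omega^a\|_X\le C\eta$. Let
$(U^a,V^a)$ be its velocity, computed with the parameter $\e$.

{\bf Step 1: The velocity of $\omega^a$.} Put
$d_k=\sup_{Y_*<Y\le0}|U^a_k-U^0_k|$. We have
\[
U^0_k(Y)-\int_{Y_*}^Y\omega^a_k\,dZ
=\int_{-\infty}^Y\big(1-\max(1+\e Z,0)^2\big)\omega^0_k\,dZ,
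\]
and the factor multiplying $\omega_k^0$ lies in $[0,2\e|Z|]$. With Lemma
\ref{velocity} this gives $d_k\le C\e\jk\|\omega_k^0\|_\delta$. By
\eqref{omega0}, \eqref{moment} and \eqref{UV}, we conclude that
\begin{equation}\label{dk}
\sum_k\jk d_k\le C\eta\e,\qquad
|M^\e_k\omega^a-M^0_k\omega^0|\le d_k,\qquad
|rV^a_k-V^0_k|\le|k||Y|d_k .
\end{equation}

{\bf Step 2: The residual.} Let $R=L^\e\omega^a-N^\e(\omega^a,\omega^a)$. By
the product rule,
\[
L^\e\omega^a=r^2L^0\omega^0-5\e r\,\p_Y\omega^0-4\e^2\omega^0
-\e^2\p_\theta^2\omega^0 .
\]
Substituting $L^0\omega^0=N^0(\omega^0,\omega^0)$, we find
\begin{align*}
R={}&r\big[U^a-U^0-\e YU^0+r(M^0_0\omega^0-M^\e_0\omega^a)\big]\p_\theta\omega^0\\
&+r\big[rV^a-V^0-\e YV^0-5\e\big]\p_Y\omega^0
+\big[2\e rV^a-4\e^2\big]\omega^0-\e^2\p_\theta^2\omega^0 .
\end{align*}
By \eqref{dk} and Lemma \ref{velocity}, each of the three brackets has the form
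$\e(1+|Y|)c$ with $\sum_k\sup_Y|c_k|\le C$. Since
$(1+|Y|)e^{\delta|Y|}\le Ce^{2\delta|Y|}$, it follows from \eqref{product} and
\eqref{omega0} that
\[
\|R\|_{0,\delta}\le C\eta\e .
\]

{\bf Step 3: The error.} The difference $\zeta=\omega^\e-\omega^a\in X$
satisfies
\[
L^\e\zeta=N^\e(\omega^\e,\zeta)+N^\e(\zeta,\omega^a)-R,\qquad
|M^\e_k\zeta|\le d_k\quad(k\ne0),
\]
because $M_k^\e\omega^\e=\eta f_k=M_k^0\omega^0$. Proposition \ref{linear} and
Lemma \ref{bilinear} give $\|\zeta\|_X\le C\eta\|\zeta\|_X+C\eta\e$. After
decreasing $\eta_0$, we get $\|\zeta\|_X\le C\eta\e$. Then Lemma
\ref{velocity}, \eqref{embed} and \eqref{dk} imply
\[
\sum_k\sup_{Y_*<Y\le0}|U_k^\e-U_k^0|\le C\|\zeta\|_{1,\delta}+\sum_kd_k
\le C\eta\e .
\]
In particular $|a_\e-a|=|U_0^\e(0)-U_0^0(0)|\le C\eta\e$, by \eqref{moment} and
Lemma \ref{Prsol}. By \eqref{ansatz} and Lemma \ref{velocity},
\[
|u^\e-ar-u_p|\le|a_\e-a|+|U^\e-U^0|\le C\eta\e,\qquad
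|v^\e|=\e|V^\e|\le C\eta\e ,
\]
which is \eqref{main1}. Finally,
$|w^\e-2a_\e|=\e^{-1}|\omega^\e|\le C\eta\e^{-1}e^{\delta Y}$ by \eqref{embed}.
This gives \eqref{main2}. \qed

\section{Appendix: proof of Lemma \ref{bessel}}

If $\e=0$, then $q=\lambda$, $\rho=|\lambda|=\sqrt2\,\re\lambda$, and the
moment of $\phi$ is $1/\lambda$. So assume $\e>0$.

Let $j_{\nu,l}$ be the $l$-th positive zero of the Bessel function $J_\nu$. We
use the following classical facts \cite[Chapters III and XV]{Wa}.
\begin{enumerate}
\item[(i)] $\displaystyle I_n(z)=\frac{(z/2)^n}{n!}\prod_{l\ge1}
\big(1+z^2/j_{n,l}^2\big)$.
\item[(ii)] For $\nu>0$, $j_{\nu,l}$ increases with $\nu$, and
$j_{\nu+1,l}<j_{\nu,l+1}$. Also $j_{1/2,l}=\pi l$.
\item[(iii)] $(z^{n+1}I_{n+1}(z))'=z^{n+1}I_n(z)$.
\end{enumerate}
By (ii), $\pi l\le j_{n,l}\le j_{n+1/2,l}\le\pi(l+n)$ for $n\ge1$.

Let $z=\lambda r/\e$ and $t=|z|$, so that $z^2=\pm it^2$. By (i),
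$I_n(z)\neq0$ and
\[
Q_n(z):=\frac{zI_n'(z)}{I_n(z)}=n+\sum_{l\ge1}\frac{2z^2}{z^2+j_{n,l}^2}.
\]
The $l$-th term of the sum has real part $2t^4/(t^4+j_{n,l}^4)$. This is
positive, and it is at least $1$ when $\pi(l+n)\le t$. Since $n\ge1$,
\[
\re Q_n(z)\ge\max\{n,\lfloor t/\pi\rfloor\}\ge\max\Big\{n,\frac t{2\pi}\Big\}
\ge\frac{n+t}8 .
\]
On the other hand $|z^2+j_{n,l}^2|\ge\frac12(t^2+\pi^2l^2)$, so
\[
|Q_n(z)|\le n+\int_0^\infty\frac{4t^2\,dx}{t^2+\pi^2x^2}=n+2t .
\]
The bounds on $q$ follow, because $q=\frac\e rQ_n(z)$ and
$\rho=\frac\e r(n+t)$.

Now take $z=\lambda/\e$. Using (iii) twice, we get
\[
\int_{Y_*}^0r^{n+1}\phi\,dY=\frac{I_{n+1}(z)}{\e zI_n(z)}
=\frac1{\e\,(n+1+Q_{n+1}(z))}.
\]
The last denominator has modulus at most $2\e(n+1+t)\le6\rho_0$. \qed

\end{document}
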